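\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\price}{\operatorname{price}}

\title{Sorting from a Directed Acyclic Graph\\ with an Optimal Leading Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In sorting under partial information, we must recover a hidden linear order on the $n$ vertices of a directed acyclic graph $G$ with $m$ edges. The order is consistent with $G$, and we access it through comparison queries. If $e(P_G)$ linear orders are consistent with $G$, then $\log e(P_G)$ queries are necessary. Fredman showed in 1976 that $\log e(P_G) + 2n$ queries suffice, using exponential time. Recent algorithms run in optimal $O(n + m + \log e(P_G))$ time, but their query bounds lose a constant factor.

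We remove this factor. Let $k \le \min\{n, \log e(P_G)\}$ be the number of vertices outside a longest path of $G$. We give a Las Vegas algorithm that, in expectation, uses $\log e(P_G) + O(k)$ queries and $O(n + m + \log e(P_G))$ time. The time, the leading constant and the order of the additive term are all best possible. Without randomisation, we obtain $\log e(P_G) + 10k$ queries in $(n+m)^{1+o(1)}$ time. We also obtain, deterministically and in optimal time, $(1+\varepsilon)\log e(P_G) + O(k \log \frac{2}{\varepsilon})$ queries for all $\varepsilon \in (0,1]$ simultaneously.
\end{abstract}

\section{Introduction}

How many comparisons does sorting take when some outcomes are known in advance? Fredman~\cite{Fredman} made this question precise. We receive a partial order $P$ on a set $X$ of $n$ elements, together with an oracle $O_L$ that compares two elements under an unknown linear extension $L$ of $P$. We must output $L$. Each query reveals at most one bit. So if $P$ has $e(P)$ linear extensions, any algorithm that is always correct needs at least $\log e(P)$ queries on average over $L$. (Logarithms are binary.)

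We assume that $P = P_G$ is the reachability order of a directed acyclic graph $G$ with $m$ edges. Throughout, we write
\[
\Lambda := \log e(P_G), \qquad k := n - (\text{the number of vertices on a longest path of } G).
\]

\paragraph{Previous work.}
Fredman~\cite[TCS'76]{Fredman} achieves $\Lambda + 2n$ queries in exponential time. Kahn and Saks~\cite[Order'84]{KahnSaks} show that $O(\Lambda)$ queries suffice, and Kahn and Kim~\cite[STOC'92]{KahnKim} achieve this in polynomial time through graph entropy.

Cardinal, Fiorini, Joret, Jungers and Munro~\cite[STOC'10]{Cardinal} give two algorithms that run in $O(n^{2.5})$ time. One uses at most $15.09\,\Lambda$ queries. The other uses $(1+\varepsilon)\Lambda + O_\varepsilon(n)$ queries, and hence $\Lambda + o(\Lambda)$ queries when $\Lambda$ is superlinear. This is the closest earlier result in terms of queries. They also remark that sampling linear extensions gives randomised algorithms, with a much larger running time.

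Later work improves the running time and aims for $O(\Lambda)$ queries. Van der Hoog and Rutschmann~\cite[FOCS'24]{HR} give tight bounds when $P$ is itself accessed through an oracle. For graphs, Haeupler, Hlad\'ik, Iacono, Rozho\v{n}, Tarjan and T\v{e}tek~\cite[SODA'25]{Haeupler} reach the optimal time of $O(n+m+\Lambda)$ with a variant of heapsort. Van der Hoog, Rotenberg and Rutschmann~\cite[SOSA'25]{HRR} reach the same bounds with a variant of insertion sort: they start from a longest path and add the other vertices in topological order by finger search. Rutschmann~\cite['26]{Rutschmann} shows that $O(m)$ preprocessing time followed by $O(\Lambda)$ sorting time is possible.

To our knowledge, Fredman's bound of $\Lambda + O(n)$ queries has not been attained in subquadratic time, nor in deterministic polynomial time.

\paragraph{Contribution.}
We work in the setting of~\cite{Haeupler, HRR}, which counts queries and total time, and prove the last three rows of the following table. Note that $k \le \min\{n, \Lambda\}$. Thus $\Lambda + O(k)$ is at once $\Lambda + O(n)$ and $O(\Lambda)$.

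\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llll}
\hline
Source & Queries & Time & Guarantee \\
\hline
\cite{Fredman} & $\Lambda + 2n$ & exponential & deterministic \\
\cite{Cardinal} & $(1+\varepsilon)\Lambda + O_\varepsilon(n)$ & $O(n^{2.5})$ & deterministic \\
\cite{Haeupler, HRR, Rutschmann} & $O(\Lambda)$ & $O(n+m+\Lambda)$ & deterministic \\
\hline
Theorem~\ref{thm:main} & $\Lambda + O(k)$ & $O(n+m+\Lambda)$ & expected \\
Theorem~\ref{thm:detlinear} & $\Lambda + O(k\log(2\Lambda/k))$ & $O(n+m+\Lambda)$ & deterministic \\
Theorem~\ref{thm:detflow} & $\Lambda + 10k$ & $(n+m)^{1+o(1)}$ & deterministic \\
\hline
\end{tabular}
\end{center}

Theorem~\ref{thm:lower} shows that the additive $O(k)$ cannot be improved, however large $\Lambda/k$ is. We leave two questions open. We do not know whether a deterministic algorithm can meet both bounds of Theorem~\ref{thm:main}. We also do not obtain the separation of preprocessing and sorting from~\cite{Rutschmann}.

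Our main algorithm rests on two observations. First, we insert the vertices in \emph{random} order instead of topological order. Each vertex is then confined to a window between its nearest inserted ancestor and descendant. Along any chain these windows overlap very little, which makes plain binary search optimal up to $O(1)$ queries per vertex. Second, although refreshing the windows requires a pass over the edges, we need only a constant number of full passes. Once a small sample is sorted, one further query per vertex makes all but a few edges redundant.

We take from~\cite{Cardinal, HRR} the use of a longest path, and from~\cite{KahnKim, Cardinal, HRR} the counting of linear extensions by volume. The random order is reminiscent of Radhakrishnan's proof of Br\'egman's theorem~\cite{Radhakrishnan}. Discarding edges with the help of a sample is in the spirit of Karger, Klein and Tarjan~\cite{KKT}.

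\section{Algorithm}
\label{sec:algorithm}

We use a word RAM with access to random bits, and assume that $G$ has no parallel edges. The order $L$ is fixed before the random bits are drawn. We write $x \prec y$ if $x$ is a proper ancestor of $y$ in $G$. The symbols $<$, $\min$ and $\max$, applied to vertices, refer to $L$. Only the analysis uses the rank $\rk(x) \in \{1, \dots, n\}$ of $x$ in $L$.

Let $\pi_0$ be a longest path of $G$, which can be found in $O(n+m)$ time, and let $H$ be the set of the other $k$ vertices. If $k = 0$ we output $\pi_0$, so assume $k \ge 1$. We extend $\pi_0$ by two sentinels $\bot$ and $\top$, of rank $0$ and $n+1$. They count as an ancestor and a descendant of every vertex, respectively.

Each $x \in H$ independently draws a \emph{level} $\ell(x) \in \{0, 1, \dots\}$ with $\Pr[\ell(x) \ge j] = 2^{-j}$. This defines nested samples
\[
S_j := \{x \in H \mid \ell(x) \ge j\}, \qquad H = S_0 \supseteq S_1 \supseteq S_2 \supseteq \cdots.
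\]
We grow a sorted list $\pi$, starting from $\pi_0$. Two vertices of $\pi$ can be compared without a query. Each vertex $x$ stores \emph{bounds} $\lo(x), \up(x) \in \pi$ with $\lo(x) \le x \le \up(x)$. For $x \in \pi$, both bounds are $x$.

\paragraph{Seeding.}
We first sort a sample so sparse that constant factors do not matter. The right sampling rate depends on the unknown $\Lambda$, so Algorithm~\ref{alg:seed} finds it along the way. It runs the algorithm of~\cite{HRR} on $S_j$, and increases $j$ whenever a query budget runs out. We call the period during which the counter equals $j$ \emph{epoch} $j$.

As in~\cite{HRR}, we keep $\pi$ in a level-linked (2-4)-tree~\cite{HM} and in a list order structure~\cite{Bender}. These support insertions in $O(1)$ amortised time and comparisons within $\pi$ in $O(1)$ time. A finger search that ends $d$ places after its finger takes $O(\log(d+2))$ time and queries.

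\begin{algorithm}[ht]
\caption{\textsc{Seed}}\label{alg:seed}
\begin{algorithmic}[1]
\State $j \gets 1$, \ $\mathit{budget} \gets k$
\ForAll{$y \in H$ in topological order}
  \State $\lo(y) \gets \max\big(\{\bot\} \cup \{\lo(x) \mid (x,y) \text{ is an edge of } G\}\big)$
  \While{$y \notin \pi$ and $\ell(y) \ge j$}
    \State Finger search for $y$ from $\lo(y)$, paying for each query from $\mathit{budget}$
    \If{the search needs a query that we cannot pay for}
      \State Abandon it, \ $j \gets j+1$, \ $\mathit{budget} \gets \lfloor k/j^2 \rfloor$
    \Else
      \State Insert $y$ into $\pi$
    \EndIf
  \EndWhile
\EndFor
\State \textbf{return} $J := j$
\end{algorithmic}
\end{algorithm}

\textsc{Seed} uses at most $\sum_{j \ge 1} k/j^2 < 2k$ queries. Since the counter never exceeds $J$, it ends with $S_J \subseteq \pi$.

\paragraph{Data structures.}
After seeding, we maintain a set $F$ of \emph{live} edges, which initially holds all edges of $G$. Bounds only ever get tighter, and we keep the following invariant:
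\begin{equation}\label{eq:invariant}
\up(x) \le \lo(y) \quad \text{for every edge } (x,y) \text{ of } G \text{ that is not in } F.
\end{equation}
We use three operations.

\smallskip
\textsc{Insert}$(A)$. Each $x \in A \setminus \pi$ finds its gap in the current list by binary search between $\lo(x)$ and $\up(x)$. We then mergesort the vertices that fall in each gap and add them all to $\pi$.

\smallskip
\textsc{Propagate}. We visit the vertices $y$ in topological order and set $\lo(y) \gets \max\{\lo(y), \lo(x)\}$ for each live edge $(x,y)$. In the reverse order, we set $\up(x) \gets \min\{\up(x), \up(y)\}$ for each live edge $(x,y)$. Finally, we delete from $F$ every edge with an endpoint in $\pi$. At that moment such an edge $(x,y)$ has $\lo(x) \le \lo(y)$ and $\up(x) \le \up(y)$, and one of its endpoints has equal bounds. So it satisfies~\eqref{eq:invariant}.

\smallskip
\textsc{Prune}$(K)$. We consider each $x \notin \pi$ with more than $K$ live out-edges. Among these edges $(x,y)$ we select the $K$ with the smallest $\lo(y)$, breaking ties arbitrarily. Let $p$ be the smallest $\lo(y)$ over the unselected ones. We query whether $x < p$. If so, we set $\up(x) \gets \min\{\up(x), p\}$ and delete the unselected edges from $F$, which preserves~\eqref{eq:invariant}. If not, we call $x$ \emph{bad}. The operation returns the set of bad vertices. It uses at most $k$ queries and, by linear-time selection, $O(k + |F|)$ time.

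\smallskip
These operations need the position of a vertex in $\pi$, and the vertex at a given position, in $O(1)$ time. We cannot afford to rebuild one long array after every \textsc{Insert}. Instead, we fix a parameter $b$ and cut the seeded list into blocks of $b$ vertices (the last may be shorter). A new vertex joins the block of its predecessor. Each block is an array and knows its starting position, and each vertex knows its block and its index there. A table lists the blocks that contain positions $0, b, 2b, \dots$. Position $i$ lies in the block that contains position $b\lfloor i/b \rfloor$ or in the next one, so both lookups take $O(1)$ time. After an \textsc{Insert}, we rebuild the at most $k$ changed blocks, the starting positions and the table in $O(kb + n/b)$ time.

\begin{algorithm}[ht]
\caption{\textsc{Sort}(directed acyclic graph $G$, oracle $O_L$)}\label{alg:sort}
\begin{algorithmic}[1]
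\State $\pi \gets \pi_0$, and draw the levels
\State $J \gets$ \textsc{Seed}, \ $r \gets \lceil 2\log J \rceil$, \ $b \gets r+1$
\State $F \gets$ all edges, \ $(\lo(x), \up(x)) \gets (\bot, \top)$ for $x \notin \pi$, \ \textsc{Propagate} \Comment{$S_J \subseteq \pi$}
\State \textsc{Insert}$(S_r)$, \ \textsc{Propagate} \label{line:sample} \Comment{$S_r \subseteq \pi$}
\State $B \gets$ \textsc{Prune}$(4^r)$
\State \textsc{Insert}$(B)$, \ \textsc{Propagate} \label{line:bad} \Comment{$|F| \le 4^r k$}
\For{$j = r-1, r-2, \dots, 0$}
  \State \textsc{Insert}$(S_j)$, \ \textsc{Propagate} \label{line:loop}
\EndFor
\State \textbf{return} $\pi$
\end{algorithmic}
\end{algorithm}

\paragraph{Algorithm and runtime analysis.}
Algorithm~\ref{alg:sort} combines these operations. All bounds are valid at all times, and $S_0 = H$ is eventually inserted, so the output is always correct.

\textsc{Prune} and the first three calls to \textsc{Propagate} take $O(n+m)$ time. After line~\ref{line:bad}, all live edges lie within $H$ and every vertex has at most $4^r$ live out-edges. Each of the $r$ remaining calls to \textsc{Propagate} therefore takes $O(4^r k)$ time. The $r+2$ calls to \textsc{Insert} spend $O(n + k(r+1)^2)$ time in total on grouping vertices by gap and on the blocks. We have $2^r \le 2J^2$. So, apart from drawing the levels, \textsc{Seed}, the binary searches and the mergesorts, the algorithm takes
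\begin{equation}\label{eq:time}
O(n + m + kJ^5)
\end{equation}
time.

\subsection{Proof of optimality}

We need two lower bounds on $\Lambda$. The first is known.

\begin{lemma}[Lemma~1 in~\cite{HRR}]\label{lem:k}
$\Lambda \ge k$.
\end{lemma}

The second is a form of the interval lemma of~\cite{Cardinal, HRR} with leading constant one and an error that depends only on $k$.

\begin{definition}\label{def:fit}
A \emph{spacing} is a map $t \colon \pi_0 \to \mathbb{R}$ with $t(\bot) = 0$ and $t(\top) = n+1$ that increases by at least $1$ from each vertex of $\pi_0$ to the next. For $x \in H$, let $c^-(x)$ be its last ancestor and $c^+(x)$ its first descendant on $\pi_0$. A map $z \colon H \to \mathbb{R}_{>0}$ \emph{fits} $t$ if every chain $x_1 \prec \dots \prec x_s$ in $H$ satisfies
\[
\sum_{i=1}^s z(x_i) \le t(c^+(x_s)) - t(c^-(x_1)).
\]
\end{definition}

\begin{lemma}\label{lem:volume}
If $z$ fits some spacing, then $\sum_{x \in H} \log z(x) \le \Lambda + 3k$.
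\end{lemma}

We prove this in Section~\ref{sec:volume}. Note that $\rk$, restricted to $\pi_0$, is a spacing. Our next step is to give each vertex a price that covers its insertion at every sampling rate.

\begin{definition}\label{def:price}
Let $x \in H$ and $j \ge 0$. Let $\alpha_j(x)$ be the largest rank of a proper ancestor of $x$ in $\pi_0 \cup S_j$, and $\beta_j(x)$ the smallest rank of a proper descendant in $\pi_0 \cup S_j$. Put $w_j(x) := \beta_j(x) - \alpha_j(x)$. Let $\gamma_j(x)$ be one plus the number of $y \in H \setminus (S_j \cup \{x\})$ such that no vertex of $S_j$ lies strictly between $x$ and $y$ in $L$. Finally, put
\[
W(x) := \sum_{j \ge 0} \frac{w_j(x)}{4^j}, \qquad
\Gamma(x) := \sum_{j \ge 0} \frac{\gamma_j(x)}{4^j}, \qquad
\price(x) := 2 + \log W(x) + \log \Gamma(x).
\]
\end{definition}

Prices are positive, as $W(x), \Gamma(x) \ge 1$. The following lemma is our first observation.

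\begin{lemma}\label{lem:price}
$\E \sum_{x \in H} \log W(x) \le \Lambda + 5k$ and $\E \sum_{x \in H} \price(x) \le \Lambda + 9k$.
\end{lemma}

\begin{proof}
Fix a chain $x_1 \prec \dots \prec x_s$ in $H$ and some $j \ge 0$. Let $I := (\rk(c^-(x_1)), \rk(c^+(x_s)))$. Every window $(\alpha_j(x_i), \beta_j(x_i))$ lies within $I$, and contains exactly $w_j(x_i)$ points of $\mathbb{Z} + \frac12$.

Fix such a point $\tau \in I$, and let $y_1 \prec y_2 \prec \cdots$ be the chain vertices of rank above $\tau$. If the window of $y_i$ contains $\tau$, then none of its ancestors $y_1, \dots, y_{i-1}$ is in $S_j$. In expectation, the number of $y_i$ whose window contains $\tau$ is thus at most $\sum_{i \ge 1} (1-2^{-j})^{i-1} = 2^j$. The chain vertices of rank below $\tau$ are symmetric. Summing over $\tau$ and then over $j$, we get
\[
\sum_{i=1}^s \E\, w_j(x_i) \le 2^{j+1} |I| \qquad \text{and} \qquad \sum_{i=1}^s \E\, W(x_i) \le 4|I|.
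\]
So $z(x) := \frac14 \E\, W(x)$ fits $\rk$. By Jensen's inequality, $\E \log W(x) \le \log z(x) + 2$. Lemma~\ref{lem:volume} now gives the first bound.

The $i$'th vertex of $H$ on either side of $x$ in $L$ counts towards $\gamma_j(x)$ with probability $(1-2^{-j})^i$. Hence $\E\, \gamma_j(x) \le 2^{j+1}$, so $\E\, \Gamma(x) \le 4$ and $\E \log \Gamma(x) \le 2$. This gives the second bound.
\end{proof}

\begin{lemma}\label{lem:insert}
Suppose that \textsc{Propagate} runs while $S_j \subseteq \pi$. From then on, every $x \notin \pi$ has $\rk(\lo(x)) \ge \alpha_j(x)$ and $\rk(\up(x)) \le \beta_j(x)$. If a later \textsc{Insert} adds $x$, then $x$ accounts for at most $\price(x) + 4j$ queries, and for $O(\price(x) + j)$ time spent on searching and sorting.
\end{lemma}

\begin{proof}
Right after \textsc{Propagate}, every edge $(u,v)$ of $G$ has $\lo(u) \le \lo(v)$ and $\up(u) \le \up(v)$. For edges that were live, this holds by construction. For the others, \eqref{eq:invariant} gives $\lo(u) \le \up(u) \le \lo(v) \le \up(v)$. Following a path, any ancestor $u \in \pi$ of $x$ satisfies $u = \lo(u) \le \lo(x)$. Descendants are symmetric, and bounds only get tighter. This proves the first statement.

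The binary search for $x$ thus chooses among at most $w_j(x)$ gaps and uses at most $1 + \log w_j(x)$ queries. Since $S_j \subseteq \pi$, the gap of $x$ receives at most $\gamma_j(x)$ vertices. Mergesort then uses at most $1 + \log \gamma_j(x)$ queries per vertex. The time is proportional to these bounds. Finally, $w_j(x) \le 4^j W(x)$ and $\gamma_j(x) \le 4^j \Gamma(x)$.
\end{proof}

Lemma~\ref{lem:insert} holds for all $j$ and all outcomes of the levels. We may therefore apply it with a $j$ that depends on the run. We next show that $J$ is small, and then prove our second observation: few vertices are bad.

\begin{lemma}\label{lem:seed}
$\E[2^{J/2}] = O(\Lambda/k)$, and \textsc{Seed} takes $O(n+m+\Lambda)$ expected time.
\end{lemma}

\begin{proof}
Suppose that we search for $y$ in epoch $j$. Then $y \in S_j$. Every ancestor of $y$ in $S_j$ was visited earlier, while the counter was at most $j$, and was inserted at that time. By induction along paths, $\rk(\lo(y)) \ge \alpha_j(y)$. Even if we ran it to completion, the search would thus cost $O(1 + \log w_j(y))$ time and queries. We search for each vertex at most once per epoch. So epoch $j$ demands at most $C Z_j$ search time and queries, where $C$ is an absolute constant and
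\[
Z_j := \sum_{y \in S_j} (1 + \log w_j(y)).
\]
The value $w_j(y)$ is independent of $\ell(y)$, and $\log w_j(y) \le \log W(y) + 2j$. By Lemmas~\ref{lem:k} and~\ref{lem:price},
\[
\E\, Z_j \le 2^{-j}(k + 2jk + \Lambda + 5k) \le 9j\, 2^{-j} \Lambda \qquad \text{for } j \ge 1.
\]
If $J > j$, then epoch $j$ demanded at least $\lfloor k/j^2 \rfloor + 1 > k/j^2$ queries. Markov's inequality gives $\Pr[J > j] \le 9C j^3 2^{-j} \Lambda/k$, and so
\[
\E[2^{J/2}] \le \sqrt2 + \sum_{j \ge 1} 2^{(j+1)/2} \Pr[J > j] = O(\Lambda/k).
\]
\textsc{Seed} takes $O(n + m + J + \sum_{j \ge 1} Z_j)$ time, which is $O(n+m+\Lambda)$ in expectation.
\end{proof}

\begin{lemma}\label{lem:bad}
$\E[\, r\,|B|\,] \le 2k$.
\end{lemma}

\begin{proof}
Call an edge $(x,y)$ of $G$ with $x, y \in H$ \emph{$i$-late} if $\rk(x) > \alpha_i(y)$, and let $D_i$ be the number of $i$-late edges. Fix $y$ and list its in-neighbours in $H$ by decreasing rank. The edge from the $s$'th of them is $i$-late only if none of the first $s$ is in $S_i$. Hence $\E\, D_i \le k \sum_{s \ge 1} (1-2^{-i})^s \le 2^i k$.

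When \textsc{Prune} runs, all live edges have both endpoints outside $\pi$. A bad vertex $x$ has more than $4^r$ live out-edges $(x,y)$ with $\lo(y) \le p < x$. By Lemma~\ref{lem:insert}, these edges are $r$-late. So $|B| \le D_r / 4^r$. As $r$ is random, we bound one term by the sum of all terms:
\[
\E[\, r\,|B|\,] \le \sum_{i \ge 0} \frac{i\, \E\, D_i}{4^i} \le k \sum_{i \ge 0} \frac{i}{2^i} = 2k. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
For every directed acyclic graph $G$ and every linear extension $L$ of $P_G$, Algorithm~\ref{alg:sort} outputs $L$. In expectation, it uses $\log e(P_G) + O(k)$ queries and $O(n + m + \log e(P_G))$ time.
\end{theorem}

\begin{proof}
\textsc{Seed} and \textsc{Prune} use at most $3k$ queries together. All other queries are made by \textsc{Insert}, which adds each vertex at most once. For each vertex $x$ that it adds, we apply Lemma~\ref{lem:insert} with the following value $j(x)$.
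\begin{itemize}
\item On line~\ref{line:sample}, $j(x) = J \le 2^{r/2}$. These values sum to at most $2^{r/2}|S_r| \le \sum_{i \ge 0} 2^{i/2} |S_i|$, which has expectation $k \sum_{i \ge 0} 2^{-i/2} < 4k$.
\item On line~\ref{line:bad}, $j(x) = r$. By Lemma~\ref{lem:bad}, these values have an expected sum of at most $2k$.
\item In iteration $j$ of line~\ref{line:loop}, $j(x) = j+1 \le \ell(x) + 1$. These values also have an expected sum of at most $2k$.
\end{itemize}
By Lemma~\ref{lem:price}, the expected number of queries is at most $3k + (\Lambda + 9k) + 4 \cdot 8k = \Lambda + O(k)$.

By the same count and Lemma~\ref{lem:k}, the binary searches and mergesorts take $O(\Lambda)$ expected time. Drawing the levels takes $O(k)$ expected time. Lemma~\ref{lem:seed} bounds the time of \textsc{Seed}, and shows that~\eqref{eq:time} has expectation $O(n+m+\Lambda)$.
\end{proof}

The running time matches the cost of reading the input and making $\Lambda$ queries. The additive term is tight as well.

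\begin{theorem}\label{thm:lower}
For all integers $k \ge 1$ and $s \ge 0$, there is a directed acyclic graph with $k$ vertices outside a longest path and $\Lambda = k(s + \log 3)$, on which every algorithm that is always correct needs at least $\Lambda + 0.08k$ expected queries for some $L$.
\end{theorem}

\begin{proof}
Take $k$ groups, each consisting of a path on $3 \cdot 2^s - 1$ vertices and one extra vertex. Add all edges from each group to the next. A longest path misses exactly the extra vertices, and $e(P_G) = (3 \cdot 2^s)^k$.

Choose $L$ uniformly at random. Fix the random bits of the algorithm and the order within all groups but one. The queries within that group then form a binary decision tree with $3 \cdot 2^s$ equally likely leaves. Its average depth is smallest when $2^s$ leaves have depth $s+1$ and the rest have depth $s+2$, so it is at least $s + \frac53$. Now sum over the groups and use $\frac53 - \log 3 > 0.08$.
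\end{proof}

\section{Deterministic algorithms}

Both of our deterministic algorithms keep the insertion order of~\cite{HRR} and change the search. We start from $\pi = \pi_0$ and insert the vertices of $H$ in topological order. When we reach $x$, all of its in-neighbours are in $\pi$. Its \emph{finger} is the last of them, or $\bot$ if there is none. For every $v \in X$, let
\[
d(v) := \rk(v) - \max\big(\{0\} \cup \{\rk(u) \mid (u,v) \text{ is an edge of } G\}\big).
\]
Then $d(v) \ge 1$, and $d(v) \le \rk(v) - \rk(u)$ for every $u \prec v$. When we insert $x$, at most $d(x)$ vertices of $\pi$ lie between its finger (inclusive) and $x$.

\subsection{Optimal time}

We need a finger search with leading constant one. We get it by running the unbounded search of Bentley and Yao~\cite{BY} inside an exponential search tree~\cite{AT}.

\begin{lemma}\label{lem:finger}
We can maintain a sorted list under $n$ insertions, each directly after a given element, in $O(n)$ total time, while supporting the following search. Given $x$ outside the list and $p < x$ in the list, find the last element $q < x$. If the sublist from $p$ to $q$ has $d$ elements, the search takes $O(1 + \log d)$ time and $\log d + O(1 + \log(1 + \log d))$ queries.
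\end{lemma}

\begin{proof}
Put $A_0 := 1$, $a_1 := 4$, $A_i := a_1 \cdots a_i$ and $a_{i+1} := \lceil \sqrt{A_i}\, \rceil$ for $i \ge 1$. Then $A_i \ge 4^{(3/2)^{i-1}}$ for $i \ge 1$. We store the list in the leaves of a tree, all at height $0$. A node of height $i \ge 1$ has fewer than $2a_i$ children and, unless it is the root, at least $a_i$. It keeps them in an array. Every node knows its parent, its index in the parent's array, its first leaf, and the next node of the same height.

When a node of height $i$ reaches $2a_i$ children we split it evenly, creating a new root if needed. This takes $O(a_i + a_{i+1}) = O(\sqrt{A_i})$ time. A non-root node of height $i$ has at least $A_i$ leaves, so there are $O(n/A_i)$ such splits. The total time is $O(n)$.

For a search, let $v_i$ be the ancestor of $p$ at height $i$. We climb to the smallest $i$ for which the second node after $v_i$ does not exist or has a first leaf greater than $x$. This takes at most $i+1$ queries, and $q$ lies below $v_i$ or the node after it. If $i = 0$, one more query finds $q$.

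Otherwise, let $u_0 = v_{i-1}, u_1, u_2, \dots$ be the children of these two nodes from $v_{i-1}$ onwards. We can access any of them in $O(1)$ time. Let $q$ lie below $u_s$. By the minimality of $i$, we have $s \ge 2$. All leaves of $u_1, \dots, u_{s-1}$ lie between $p$ and $q$, so $d \ge (s-1)A_{i-1} \ge s A_{i-1}/2$. In particular, $i = O(1 + \log(1 + \log d))$.

Comparing $x$ with the first leaf of $u_h$ tells us whether $s \ge h$. We find $\lfloor \log s \rfloor$ by doubling search on the exponent, and then $s$ by binary search. This takes $\log s + O(1 + \log\log s)$ queries. We descend from $u_s$ to $q$ with one binary search per height, using at most $\sum_{h=1}^{i-1} \lceil \log 2a_h \rceil \le \log A_{i-1} + 2i$ queries. Since $\log s + \log A_{i-1} \le \log d + 1$, both bounds follow.
\end{proof}

\begin{theorem}\label{thm:detlinear}
There is a deterministic algorithm that outputs $L$ in $O(n+m+\Lambda)$ time with $\Lambda + O(k \log(2\Lambda/k))$ queries. For every $\varepsilon \in (0,1]$, this is at most $(1+\varepsilon)\Lambda + O(k \log \frac{2}{\varepsilon})$.
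\end{theorem}

\begin{proof}
We find all fingers in $O(n+m)$ time with a list order structure~\cite{Bender}, and we search using Lemma~\ref{lem:finger}. For a chain $x_1 \prec \dots \prec x_s$ in $H$, telescoping gives $\sum_i d(x_i) \le \rk(x_s) - \rk(c^-(x_1))$. So $d$ fits $\rk$, and Lemma~\ref{lem:volume} gives $\sum_{x \in H} \log d(x) \le \Lambda + 3k$. By concavity,
\[
\sum_{x \in H} \log(1 + \log d(x)) \le k \log(4 + \Lambda/k).
\]
As $\Lambda \ge k$, the time and query bounds follow. For the last statement, note that any constant $C \ge 1$ satisfies $Ck \log \frac{2\Lambda}{k} = Ck \log \frac{\varepsilon\Lambda}{Ck} + Ck \log \frac{2C}{\varepsilon} \le \varepsilon \Lambda + Ck \log \frac{2C}{\varepsilon}$.
\end{proof}

\subsection{Optimal queries}

The overhead in Theorem~\ref{thm:detlinear} is the cost of learning the scale of $d(x)$. We avoid it by computing from $G$ a step size for each vertex. The step sizes come from a variant of the entropy program of Kahn and Kim~\cite{KahnKim}. In this subsection, $\sum_c$ ranges over the $n-k$ vertices of $\pi_0$ other than the sentinels.

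\begin{lemma}\label{lem:cover}
There is a convex combination $f \in [0,1]^X$ of indicator vectors of directed paths of $G$ with
\[
\sum_{x \in H} \log \frac{1}{f_x} + \sum_c (1 - f_c) \le \Lambda + 4k.
\]
\end{lemma}

\begin{proof}
Among all such convex combinations, let $f$ minimise $-\sum_{x \in H} \ln f_x - \sum_c f_c$. Single vertices are paths, so the minimum is finite and $f_x > 0$ on $H$. Put $\delta := \sum_c (1 - f_c) \ge 0$. Give each $x \in H$ the weight $z(x) := 1/f_x$, and every other vertex of $G$ the weight $1$. For any path $Q$, the derivative of the objective at $f$ in the direction $\mathbf{1}_Q - f$ is non-negative. This says that
\[
\operatorname{weight}(Q) \le k + \sum_c f_c = n - \delta.
\]
Taking for $Q$ the longest path gives $\delta \le k$.

For $c \in \pi_0 \setminus \{\bot, \top\}$, let $t(c) \le n$ be the largest weight of a path that ends in $c$. With $t(\bot) = 0$ and $t(\top) = n+1$, this is a spacing. Given a chain $x_1 \prec \dots \prec x_s$ in $H$, take a heaviest path ending in $c^-(x_1)$ and extend it through the chain to $c^+(x_s)$, omitting sentinels. Its weight is at least $t(c^-(x_1)) + \sum_i z(x_i)$ and at most $t(c^+(x_s))$. So $z$ fits $t$, and Lemma~\ref{lem:volume} completes the proof.
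\end{proof}

We approximate $f$ using the following result of van den Brand et al.~\cite{Flow}. In a network with $M$ arcs and polynomially bounded integer demands, costs and capacities, an exact minimum-cost flow can be computed deterministically in $M^{1+o(1)}$ time.

\begin{theorem}\label{thm:detflow}
There is a deterministic algorithm that outputs $L$ in $(n+m)^{1+o(1)}$ time with at most $\Lambda + 10k$ queries.
\end{theorem}

\begin{proof}
Let $N$ be the power of two with $n \le N < 2n$. Split each $v \in X$ into $v^{\mathrm{in}}$ and $v^{\mathrm{out}}$. Add arcs of capacity $N$ and profit $0$ from a source to every $v^{\mathrm{in}}$, from every $v^{\mathrm{out}}$ to a sink, and from $u^{\mathrm{out}}$ to $v^{\mathrm{in}}$ for every edge $(u,v)$. For $c \in X \setminus H$, join $c^{\mathrm{in}}$ to $c^{\mathrm{out}}$ by an arc of capacity $N$ and unit profit $1$. For $x \in H$, join $x^{\mathrm{in}}$ to $x^{\mathrm{out}}$ by parallel arcs of capacity $2^i$ and unit profit $N/2^i$, for $i = 0, \dots, \log N$. The best profit for sending $\varphi \in [0,N]$ units through $x$ is $N$ times the linear interpolation of $\log(1+\varphi)$ between the points $\varphi = 2^i - 1$. It thus lies between $N(\log(1+\varphi) - 1)$ and $N \log(1+\varphi)$.

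The network has $O(m + n \log n)$ arcs. We compute a flow of value $N$ and maximum profit, and let $\varphi_v$ be the flow through $v$. For the $f$ of Lemma~\ref{lem:cover}, some flow of value $N$ sends $Nf_v$ units through each $v$. Comparing the two profits gives
\[
\sum_{x \in H} \log(1+\varphi_x) + \sum_c \frac{\varphi_c}{N} \ \ge\ \sum_{x \in H} \big(\log (N f_x) - 1\big) + \sum_c f_c.
\]
With $\Delta := \sum_c (1 - \varphi_c/N)$, Lemma~\ref{lem:cover} turns this into
\begin{equation}\label{eq:flow}
\sum_{x \in H} \log \frac{N}{1+\varphi_x} + \Delta \le \Lambda + 5k.
\end{equation}

We give $x \in H$ the step size $g(x) := \lceil N/(1+\varphi_x) \rceil \le 2N/(1+\varphi_x)$. As in the merging algorithm of Hwang and Lin~\cite{HL}, we walk from the finger of $x$ in steps of $g(x)$ places until we pass $x$ or the end of $\pi$. We then binary search within the last step. The number of queries is at most
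\begin{equation}\label{eq:step}
\frac{d(x)}{g(x)} + \log g(x) + 2 \ \le\ \frac{\varphi_x\, d(x)}{N} + \log \frac{N}{1+\varphi_x} + 4,
\end{equation}
where we used $d(x) \le N$.

Along any path of $G$, the values $d(v)$ sum to at most $n$. The network is acyclic, so the flow decomposes into paths and $\sum_{v \in X} \varphi_v\, d(v) \le Nn$. Since $d(c) \ge 1$, we get
\[
\sum_{x \in H} \frac{\varphi_x\, d(x)}{N} \le n - \sum_c \frac{\varphi_c}{N} = k + \Delta.
\]
Summing~\eqref{eq:step} over $H$ and applying~\eqref{eq:flow} bounds the number of queries by $\Lambda + 10k$.

We store $\pi$ in a balanced search tree with subtree sizes. Each edge, query and insertion then costs $O(\log n)$ time. Since $\Lambda \le n \log n$, the total time is $(n+m)^{1+o(1)}$.
\end{proof}

\section{Deriving Lemma~\ref{lem:volume} from first principles}
\label{sec:volume}

We adapt the volume argument in Section~3 of~\cite{HRR}, which also pins a long chain in place. Let $z$ fit the spacing $t$. In topological order, define for $x \in H$
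\[
a(x) := \max\big(\{t(c^-(x))\} \cup \{a(y) + z(y) \mid y \in H,\ y \prec x\}\big),
\]
and consider the box $A := \prod_{x \in H} (a(x),\, a(x) + z(x))$. A point $\xi \in A$ places each $x \in H$ at $\xi_x$ and each $c \in \pi_0$ at $t(c)$. Outside a set of measure zero these positions are distinct, and then $\xi$ induces a linear order on $X$.

\begin{claim}\label{claim:extension}
Every order induced by a point of $A$ extends $P_G$.
\end{claim}

\begin{proof}
The vertices of $\pi_0$ are placed in the right order. If $y \prec x$ are both in $H$, then $\xi_y < a(y) + z(y) \le a(x) < \xi_x$. Unrolling the definition of $a$ gives a chain $x_1 \prec \dots \prec x_s = x$ with $a(x) + z(x) = t(c^-(x_1)) + \sum_i z(x_i)$. Since $z$ fits $t$, we get $t(c^-(x)) < \xi_x < t(c^+(x))$. So the relations between $H$ and $\pi_0$ hold as well.
\end{proof}

\begin{claim}\label{claim:cell}
The points of $A$ that induce any one order $L'$ have volume at most $\mathrm{e}^{2k}$, where $\mathrm{e}$ is Euler's number.
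\end{claim}

\begin{proof}
The spacing cuts $[0, n+1]$ into $n-k+1$ gaps. Their lengths $g_i$ satisfy $g_i \ge 1$ and $\sum_i (g_i - 1) = k$. The order $L'$ determines the $n_i$ vertices of $H$ that lie in gap $i$, and their order. At most $k$ gaps have $n_i > 0$. So the volume is at most
\[
\prod_{i \,:\, n_i > 0} \frac{g_i^{n_i}}{n_i!} \ \le\ \prod_{i \,:\, n_i > 0} \mathrm{e}^{g_i} \ \le\ \mathrm{e}^{\,k + \sum_i (g_i - 1)} \ =\ \mathrm{e}^{2k}. \qedhere
\]
\end{proof}

The box $A$ has volume $\prod_{x \in H} z(x)$. By Claims~\ref{claim:extension} and~\ref{claim:cell}, this is at most $e(P_G) \cdot \mathrm{e}^{2k}$. Taking logarithms and using $2 \log \mathrm{e} < 3$ proves Lemma~\ref{lem:volume}.

\begin{thebibliography}{99}

\bibitem{AT}
A.~Andersson and M.~Thorup.
Dynamic ordered sets with exponential search trees.
\emph{Journal of the ACM}, 54(3), 2007.

\bibitem{Bender}
M.~A. Bender, R.~Cole, E.~D. Demaine, M.~Farach-Colton, and J.~Zito.
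Two simplified algorithms for maintaining order in a list.
In \emph{ESA}, 2002.

\bibitem{BY}
J.~L. Bentley and A.~C.-C. Yao.
An almost optimal algorithm for unbounded searching.
\emph{Information Processing Letters}, 5(3), 1976.

\bibitem{Flow}
J.~van den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva, and A.~Sidford.
A deterministic almost-linear time algorithm for minimum-cost flow.
In \emph{FOCS}, 2023. arXiv:2309.16629.

\bibitem{Cardinal}
J.~Cardinal, S.~Fiorini, G.~Joret, R.~M. Jungers, and J.~I. Munro.
Sorting under partial information (without the ellipsoid algorithm).
\emph{Combinatorica}, 33, 2013. Preliminary version in STOC 2010.

\bibitem{Fredman}
M.~L. Fredman.
How good is the information theory bound in sorting?
\emph{Theoretical Computer Science}, 1(4), 1976.

\bibitem{Haeupler}
B.~Haeupler, R.~Hlad\'ik, J.~Iacono, V.~Rozho\v{n}, R.~E. Tarjan, and J.~T\v{e}tek.
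Fast and simple sorting using partial information.
In \emph{SODA}, 2025. arXiv:2404.04552.

\bibitem{HRR}
I.~van der Hoog, E.~Rotenberg, and D.~Rutschmann.
Simpler optimal sorting from a directed acyclic graph.
In \emph{SOSA}, 2025. arXiv:2407.21591.

\bibitem{HR}
I.~van der Hoog and D.~Rutschmann.
Tight bounds for sorting under partial information.
In \emph{FOCS}, 2024. arXiv:2404.08468.

\bibitem{HM}
S.~Huddleston and K.~Mehlhorn.
A new data structure for representing sorted lists.
\emph{Acta Informatica}, 17, 1982.

\bibitem{HL}
F.~K. Hwang and S.~Lin.
A simple algorithm for merging two disjoint linearly ordered sets.
\emph{SIAM Journal on Computing}, 1(1), 1972.

\bibitem{KahnKim}
J.~Kahn and J.~H. Kim.
Entropy and sorting.
\emph{Journal of Computer and System Sciences}, 51(3), 1995. Preliminary version in STOC 1992.

\bibitem{KahnSaks}
J.~Kahn and M.~Saks.
Balancing poset extensions.
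\emph{Order}, 1, 1984.

\bibitem{KKT}
D.~R. Karger, P.~N. Klein, and R.~E. Tarjan.
A randomized linear-time algorithm to find minimum spanning trees.
\emph{Journal of the ACM}, 42(2), 1995.

\bibitem{Radhakrishnan}
J.~Radhakrishnan.
An entropy proof of Bregman's theorem.
\emph{Journal of Combinatorial Theory, Series A}, 77(1), 1997.

\bibitem{Rutschmann}
D.~Rutschmann.
Sorting under partial information with optimal preprocessing time via unified bound heaps.
arXiv:2604.12653, 2026.

\end{thebibliography}

\end{document}
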